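\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{When Can the Trivial Factor Be Beaten? A Dichotomy for Hitting Subgraphs and Sharp Thresholds for Essential Vertices}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Hitting Subgraphs}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\deftask}[3]{\vspace{1mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\vspace{1mm}}

\begin{document}
\maketitle

\begin{abstract}
A vertex hitting set problem whose obstacles have at most $h$ vertices has a trivial $h$-approximation. We determine exactly when this factor can be improved for hitting subgraphs. To each finite family $\F$ of connected graphs on at most $h$ vertices we assign a number $\rho(\F)\le h$, computed by an explicit linear program. If $\rho(\F)<h$, then a constant level of the Sherali--Adams hierarchy gives an $(h-\delta)$-approximation. Assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, no factor below $\rho(\F)$ is achievable. This settles the classification problem of Br\"ustle, Elbaz, Hatami, Kocer, and Ma. The boundary is not $2$-connectivity: their smallest open case, a triangle and a $4$-cycle sharing a vertex, is hard, and for other graphs the answer depends on the parity of a cycle.

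We also answer two questions of Jansen and Verhaegh on detecting $c$-essential vertices, which are those contained in all $c$-approximate solutions. The optimal threshold for \textsc{$d$-Hitting Set} is $c=d-1+1/d$ under the conjecture, so it is $3/2$ for \textsc{Vertex Cover}. The hierarchy gives a smaller threshold whenever it improves the trivial factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many graph problems ask for a smallest vertex set that meets every obstacle of a given kind. If obstacles have at most $h$ vertices, rounding the standard linear program gives an $h$-approximation. For arbitrary set systems this is optimal under Khot's \emph{Unique Games Conjecture} (UGC)~\cite{Khot,KR}. Obstacles that come from a graph overlap in restricted ways, and sometimes this can be exploited. For example, \textsc{Cluster Vertex Deletion} has obstacles of size three and a $2$-approximation~\cite{ADFH}. We ask which obstacles allow such an improvement, and what an improvement implies for preprocessing.

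\subparagraph*{Essential vertices}
Bumpus, Jansen, and de Kroon~\cite{BJK} call a vertex \emph{$c$-essential} if every solution of size at most $c\cdot\opt$ contains it. They introduced the following preprocessing task.

\deftask{$c$-Essential detection}{An instance of a vertex hitting set problem and an integer $k$.}{Output a vertex set $S$ such that (G1) if $\opt\le k$, some optimal solution contains $S$, and (G2) if $\opt=k$, every $c$-essential vertex is in $S$.}

A polynomial-time detection algorithm turns a running time of $f(\opt)\cdot n^{O(1)}$ into $f(\ell)\cdot n^{O(1)}$, where $\ell$ counts the vertices of an optimal solution that are not $c$-essential~\cite[Theorem~5.1]{BJK}. Jansen and Verhaegh~\cite{JV} obtained detection algorithms from integrality gaps, including one with $c=3.5$ for \textsc{Cograph Deletion}, and later treated Boolean constraint problems~\cite{JV2}. Their first paper leaves the best threshold for \textsc{Vertex Cover} between $1.5$ and $2$, and asks whether hierarchies of relaxations improve detection. It also points out that for \textsc{Cograph Deletion} no approximation factor below the trivial one was known. The general question behind the last two points is when anything can beat the standard linear program.

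\subparagraph*{Hitting subgraphs}
We answer that question for the following problems. Here $\F$ is a fixed finite family of graphs, and $h$ is the largest number of vertices of a member.

\deftask{$\F$-Hitting}{A graph $G$ with non-negative vertex weights $w$.}{Find a minimum-weight set $S$ such that no member of $\F$ is a subgraph of $G-S$.}

For a single graph $H$, Guruswami and Lee~\cite{GL} showed that the factor $h$ is optimal under the UGC if $H$ is $2$-connected. Stars and paths admit $O(\log h)$-approximations~\cite{GL,Lee}. Br\"ustle, Elbaz, Hatami, Kocer, and Ma~\cite{BEHKM} asked for which $H$ the factor $h$ can be improved. They improved it for trees on at least three vertices, and more generally for graphs with what they call a semi-symmetric cut vertex. The smallest case they left open is a triangle and a $4$-cycle sharing one vertex.

In \cref{sec:rho} we define a rational number $\rho(\F)\in[1,h]$ by linear programming. It decides every case.

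\begin{theorem}\label{thm:main}
Let $\F$ be a finite family of connected graphs, each with at least two vertices. Assume the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Then \textsc{$\F$-Hitting} has a polynomial-time $(h-\delta)$-approximation for some $\delta>0$ if and only if $\rho(\F)<h$.
\end{theorem}

A single disconnected graph always admits the factor $h-1$ (\cref{prop:disconnected}), so the question of~\cite{BEHKM} is answered for every $H$. A proof of the UGC was recently announced~\cite{UGT}. We keep it as an explicit hypothesis.

\subparagraph*{Our results: Upper bounds}
If $\rho(\F)<h$, we round a constant level of the Sherali--Adams hierarchy~\cite{SA} deterministically with a loss of $h-\delta$ (\cref{thm:approx}). This needs no complexity assumption. It applies, for example, to every connected graph other than $K_2$ that has a bridge (\cref{prop:bridge}).

For preprocessing, we show that $(d-1+1/d)$-essential vertices can be detected whenever obstacles have size at most $d$ (\cref{thm:detect}). This closes the gap for \textsc{Vertex Cover} at $3/2$ and lowers the threshold for \textsc{Cograph Deletion} from $3.5$ to $3.25$. If $\rho(\F)<h$, the hierarchy gives a threshold strictly below $h-1+1/h$.

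\subparagraph*{Our results: Lower bounds}
For every $\F$, factors below $\rho(\F)$ are hard to achieve, even without weights (\cref{thm:hard}). This produces many hard graphs with cut vertices. We have $\rho(H)=h$ whenever no block of $H$ is a subgraph of another (\cref{prop:incomparable}), which covers the open case above.

The criterion is more delicate than any condition on the shape of the block tree. Attach a triangle to each of two adjacent vertices of a cycle of length $m\ge4$. The factor $h=m+4$ can be improved exactly when $m$ is odd, and even then by at most $4/(m+1)$ (\cref{prop:parity}). So no single $\delta$ works for all graphs.

Finally, the threshold $d-1+1/d$ is optimal for \textsc{$d$-Hitting Set} (\cref{thm:detect-hard}).

\subparagraph*{Techniques}
The new ingredient is a certificate that a graph has no copy of $H$. For each role a vertex might play in $H$, the vertex names one block in whose direction the copy cannot be completed. The number $1/\rho$ is the smallest fraction of deleted vertices in a random certificate that looks the same at all vertices of $H$. Such a certificate yields a dictatorship test. Conversely, we extract an approximate one from any Sherali--Adams solution that resists rounding.

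The other ingredients are known. Saving one color class when rounding goes back to Hochbaum~\cite{Hoch}, and~\cite{BEHKM} applies colorings to this problem. The dictatorship test follows Kumar, Manokaran, Tulsiani, and Vishnoi~\cite{KMTV} and relies on a theorem of Mossel~\cite{Mossel}. Planting copies of $H$ in a random hypergraph without short cycles is the method of~\cite{GL}. Our detection algorithm is the test of~\cite{BJK} with a sharper analysis, and the matching lower bound extends the reduction for \textsc{Vertex Cover} in~\cite{JV}.

\subparagraph*{Organization}
\cref{sec:prelim} fixes notation. \cref{sec:rho} defines $\rho$ and evaluates it for several kinds of graphs. The algorithms are in \cref{sec:positive} and the lower bounds in \cref{sec:hardness}. \cref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subparagraph*{Graph notation}
Graphs are finite and simple. An \emph{embedding} of $F$ in $G$ is an injective map $V(F)\to V(G)$ that sends edges to edges. Its image is a \emph{copy} of $F$.

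Let $F$ be connected with at least two vertices. A \emph{block} of $F$ is a maximal $2$-connected subgraph or a bridge with its two ends. The \emph{block tree} has a node for every vertex and every block, and joins each block to its vertices. For a vertex $v$ and another node $z$, the \emph{block at $v$ toward $z$} is the neighbor of $v$ on the path from $v$ to $z$. For $v\in V(B)$, let $F_{v,B}$ be the vertex set of the component of $F-E(B)$ that contains $v$. We use three standard facts.
\begin{description}
\item[(B1)] The sets $F_{v,B}$ with $v\in V(B)$ partition $V(F)$, and each edge outside $B$ lies inside one of them.
\item[(B2)] For a vertex $s\ne v$, the block at $v$ toward $s$ is $B$ if and only if $s\notin F_{v,B}$.
\item[(B3)] An embedding of a block in a connected graph has all its edges in one block of that graph.
\end{description}

\subparagraph*{Linear programming notation}
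An instance of a hitting set problem has a vertex set and a family of \emph{obstacles}, which we assume can be listed in polynomial time. Deleting vertices also removes the obstacles they meet. The \emph{standard LP} minimizes $\sum_u w(u)x_u$ over $x\in[0,1]^V$, subject to $\sum_{u\in C}x_u\ge1$ for all obstacles $C$.

We use the Sherali--Adams hierarchy in its local-distribution form, written $\LP_r$. A solution gives, for each vertex set $Y$ with $|Y|\le r$, a distribution $D_Y$ on subsets of $Y$ that meet all obstacles contained in $Y$. For $Y'\subseteq Y$ and $S\sim D_Y$, the set $S\cap Y'$ must have distribution $D_{Y'}$. We write $x_u$ for the probability that $u$ is chosen, and minimize $\sum_u w(u)x_u$.

For fixed $r$ this relaxation has polynomial size. If obstacles have size at most $r$, then $x$ satisfies the standard LP. Both programs have the property that a solution restricts to a solution when vertices are deleted.

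\section{Safe labelings for Subgraph Hitting problems}
\label{sec:rho}

Fix a finite family $\F$ of connected graphs with at least two vertices each. We regard the members as pairwise disjoint and call their vertices \emph{roles}.

\begin{definition}
A \emph{pointer} is a map that sends each role to a block containing it. A \emph{state} is a pointer or the symbol $\bot$, and $\Omega$ is the set of states. Let $\sigma\colon V(G)\to\Omega$ be a labeling of a graph $G$, and let $\varphi$ be an embedding in $G$ of a block $B$ of a member of $\F$. We say that $\sigma$ \emph{activates} $\varphi$ if, for every $v\in V(B)$, the state $\sigma(\varphi(v))$ is a pointer that sends $v$ to $B$. The labeling is \emph{safe} if it activates no embedding of any such block.
\end{definition}

The state $\bot$ means that the vertex is deleted. A safe labeling stays safe when labels are changed to $\bot$.

\begin{lemma}\label{lem:sink}
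Let $F$ be connected with at least two vertices. If each vertex picks a block containing it, then some block is picked by all its vertices. Consequently, the vertices labeled $\bot$ by a safe labeling of $G$ meet every copy of a member of $\F$.
\end{lemma}
\begin{proof}
Otherwise each block can pick one of its vertices that did not pick it. Then all nodes of the block tree pick distinct incident edges, although a tree has fewer edges than nodes.

If an embedding $\psi$ of $F\in\F$ avoids $\bot$, let each role $v$ pick the block to which $\sigma(\psi(v))$ sends it. The restriction of $\psi$ to a block picked by all its vertices is activated.
\end{proof}

\begin{definition}
Let $H\in\F$. A distribution on safe labelings of $H$ is \emph{balanced} if the labels of all vertices of $H$ have the same marginal distribution $\pi$. Its \emph{cost} is $\pi(\bot)$. Let $\lambda(H,\F)$ be the minimum cost, and put
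\[
\rho(\F)=\max_{H\in\F}\ \frac1{\lambda(H,\F)}.
\]
We write $\rho(H)$ for $\rho(\{H\})$.
\end{definition}

The minimum is a linear program with one variable per safe labeling. It is feasible, since we may label all vertices $\bot$. By \cref{lem:sink} every safe labeling of $H$ uses $\bot$, so $\lambda(H,\F)\ge1/|V(H)|$. Hence $\rho(\F)$ is a computable rational number in $[1,h]$.

In the next three propositions $\F=\{H\}$ and $h=|V(H)|$.

\begin{proposition}\label{prop:incomparable}
If no block of $H$ embeds in another block of $H$, then $\rho(H)=h$.
\end{proposition}
\begin{proof}
For a block $D$, let $\omega_D$ be the pointer that sends each role $v$ to the block at $v$ toward $D$. Choose $s\in V(H)$ uniformly and label it $\bot$. Label each $v\ne s$ by $\omega_D$, where $D$ is the block at $s$ toward $v$.

For fixed $v$ and $D$, exactly $|V(D)|-1$ choices of $s$ lead to $D$, by (B1) and (B2). So the distribution is balanced, and its cost is $1/h$.

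By (B3) and the hypothesis, every embedding of a block $B$ has image $V(B)$. If $s\in V(B)$, the embedding is not activated. Otherwise all of $V(B)$ carries one label $\omega_D$ with $D\neq B$. This pointer sends the vertex of $B$ nearest to $D$ in the block tree to a block other than $B$. So the labeling is safe.
\end{proof}

For a triangle and a $4$-cycle sharing a vertex there are two pointers. One promises that the labeled vertex lies on no surviving triangle, and the other that it lies on no surviving $4$-cycle.

\begin{proposition}\label{prop:bridge}
If $h\ge3$ and $H$ has a bridge, then $\rho(H)<h$.
\end{proposition}
\begin{proof}
Suppose a balanced distribution has cost $1/h$. Every labeling in its support then has exactly one vertex labeled $\bot$.

For $v\in V(B)$, let $q(v,B)$ be the $\pi$-probability that a state is not a pointer sending $v$ to $B$. Put $Q_B=\sum_{v\in V(B)}q(v,B)$. For any embedding of $B$ in $H$, the number of roles at which activation fails is at least $1$ and has expectation $Q_B$. If $H$ has $b$ blocks, its block tree has $h+b-1$ edges, so
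\[
\sum_B Q_B=(h+b-1)-h(1-1/h)=b.
\]
Hence $Q_B=1$ for all $B$. In every labeling of the support, activation of any embedding fails at exactly one role.

Let $e=yz$ be a bridge, named so that $y$ has a neighbor $s\ne z$. Take a labeling $\sigma$ in the support with $\sigma(s)=\bot$. The embedding $y\mapsto y$, $z\mapsto s$ of $e$ fails at role $z$, so $\sigma(y)$ sends $y$ to $e$. The identity embedding of $e$ must therefore fail at role $z$. Since $s\notin H_{z,e}$, every $v\in H_{z,e}$ carries a pointer, and this pointer sends $v$ to a block inside $H_{z,e}$. Applying \cref{lem:sink} to $H[H_{z,e}]$ gives an activated block, a contradiction.
\end{proof}

\begin{proposition}\label{prop:parity}
Let $m\ge4$. Let $H$ consist of an $m$-cycle $C$ and two triangles $T_a,T_b$ attached at adjacent vertices $a,b$ of $C$, so that $h=m+4$. Then $\rho(H)=h$ for even $m$, and $\rho(H)=h-4/(m+1)$ for odd $m$.
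\end{proposition}
\begin{proof}
Put $t=\lceil m/2\rceil$. It suffices to show that the minimum cost is $t/(m(t+2))$.

Consider a balanced distribution of cost $p$. Call a pointer \emph{triangular} if it sends $a$ to $T_a$ or $b$ to $T_b$, and let $p'$ be the probability of a triangular label. Any vertex of a triangle can play role $a$ or $b$. So a safely labeled triangle with a triangular label also contains $\bot$, which gives $p'\le2p$. Any two adjacent vertices of $C$ can play roles $a$ and $b$. So if $C$ has no label $\bot$, its triangular labels form a vertex cover of $C$. This gives $mp'\ge t(1-mp)$. Together, $p\ge t/(m(t+2))$.

Now let $p=t/(m(t+2))$. Let $\alpha$ be the pointer that sends $a$ and $b$ to $C$, and $\beta$ the pointer that sends them to their triangles. We label the blocks as follows.
\begin{itemize}
\item A triangle gets a random rotation of $(\bot,\beta,\beta)$ with probability $3p$, and $(\alpha,\alpha,\alpha)$ otherwise.
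\item With probability $mp$, a uniformly random vertex of $C$ gets $\bot$. Otherwise a random rotation of a minimum vertex cover of $C$ gets $\beta$. All other vertices of $C$ get $\alpha$.
\end{itemize}
In each block, every vertex has label $\bot$ with probability $p$ and label $\beta$ with probability $2p$. We can therefore sample $C$ first and then each triangle conditioned on the label it shares with $C$. Triangles embed only in triangles and $C$ only in $C$, so the result is safe.
\end{proof}

\section{Positive results}
\label{sec:positive}

\subsection{Improving the trivial factor}

The only fractional solutions that are hard to round have $x_u\approx1/h$ everywhere. For these, we show that $\rho(\F)<h$ yields a coloring with a constant number of colors and no monochromatic obstacle. One color class can then be spared.

We first separate off the vertices at which copies cannot be attached freely. For $H\in\F$, let $\F_H$ consist of the members of $\F$ all of whose blocks embed in $H$. A \emph{flower at $x$ in role $v$} is a family of embeddings that map $v$ to $x$ and whose images pairwise meet only in $x$.

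\begin{lemma}\label{lem:peel}
Let $H\in\F$ have $h$ vertices. Given $G$, one can compute in polynomial time a set $W\subseteq V(G)$ and the following objects.
\begin{enumerate}
\item A coloring of $V(G)\setminus W$ with no monochromatic copy of $H$, whose number of colors depends only on $h$.
\item For every $x\in W$, every $F\in\F_H$, and every role $v$ of $F$, a flower $P_{x,v,0},\dots,P_{x,v,h}$ of embeddings of $F$ in $G$ at $x$ in role $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=h^2+1$ and $W_0=V(G)$. Let $W_{j+1}$ consist of those $x\in W_j$ that have, in every role of $H$, a flower of $L$ embeddings of $H$ in $G[W_j]$. This can be tested by brute force. We take $W=W_h$.

Consider a layer $W_j\setminus W_{j+1}$ with $j<h$. Each vertex $x$ in it has a role $v(x)$ for which the test fails. Take a maximal flower in $G[W_j]$ for that role, and let $Z_x$ be the union of its images without $x$. Then $|Z_x|<Lh$, and every embedding of $H$ in $G[W_j]$ that maps $v(x)$ to $x$ meets $Z_x$.

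Join each $x$ to the vertices of $Z_x$ in the layer. Every subgraph of this auxiliary graph has average degree below $2Lh$, so we can color it properly with $2Lh$ colors. Give $x$ the color consisting of $j$, the role $v(x)$, and its auxiliary color. Suppose an embedding $\psi$ of $H$ is monochromatic, with common role $v$. Its image contains $x=\psi(v)$ and a vertex of $Z_x$, and these have different auxiliary colors. This contradiction proves the first item.

For the second item we build the $h+1$ embeddings one after another. Order the blocks $B_1,\dots,B_t$ of $F$, where $t<h$, so that $v\in V(B_1)$ and each later block shares exactly one role with the earlier ones. Let $v_1=v$, and let $v_i$ be the shared role for $i>1$. We place $B_i$ inside $W_{h-i}$.

When we come to $B_i$, its role $v_i$ is already mapped to a vertex $y\in W_{h-i+1}$. Fix an embedding $\iota$ of $B_i$ in $H$. In $G[W_{h-i}]$ there is a flower of $L$ embeddings of $H$ at $y$ in role $\iota(v_i)$. The whole construction uses at most $1+(h+1)(h-1)<L$ vertices. So one of these embeddings avoids all vertices used so far except $y$. Its composition with $\iota$ places $B_i$.
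\end{proof}

\begin{lemma}\label{lem:color}
Suppose $\rho(\F)<h$. There are constants $r\ge h$, $\chi$, and $\eta_0>0$ with the following property. Let $G$ contain no member of $\F$ with fewer than $h$ vertices. Given a solution of $\LP_r$ on $G$ with $x_u\le1/h+\eta_0$ for all $u$, one can compute in polynomial time a $\chi$-coloring of $G$ with no monochromatic copy of a member of $\F$.
\end{lemma}
\begin{proof}
It suffices to exclude monochromatic copies of one $h$-vertex member $H$, since we can take the product of the colorings. Apply \cref{lem:peel}. It remains to color $W$, using new colors.

We have $\lambda(H,\F)>1/h$, and the distributions on safe labelings of $H$ form a compact set. So there is $\gamma>0$ such that
\begin{quote}
$(\ast)$ every distribution on safe labelings of $H$ has two marginals at total variation distance more than $\gamma$, or a marginal that gives $\bot$ probability more than $1/h+\gamma$.
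\end{quote}
Put $r=|\F|h^3(h+1)$ and $\eta_0=\gamma/(3hr^h)$.

\subparagraph*{States}
For $x\in W$, let $N_x$ be the union of the images of all embeddings $P_{x,v,i}$. Then $|N_x|\le r/h$. For a vertex set $S$ we define a state $\st_x(S)$ that depends only on $S\cap N_x$. If $x\in S$, it is $\bot$. Otherwise it is the following pointer.
\begin{itemize}
\item Let $v$ be a role of $F\in\F_H$. If there is exactly one role $s$ with $P_{x,v,0}(s)\in S$, send $v$ to the block at $v$ toward $s$. Otherwise send $v$ to a fixed default block.
\item For each $F\notin\F_H$, fix a block $D_F$ that does not embed in $H$. Send each role $v$ of $F$ to the block at $v$ toward $D_F$.
\end{itemize}
Let $\pi_x$ be the distribution of $\st_x(S)$ for $S\sim D_{N_x}$. Partition the distributions on $\Omega$ into a constant number of cells of total variation diameter at most $\gamma/3$. Color $x$ by the cell containing $\pi_x$.

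Suppose that an embedding $\psi$ of $H$ in $G[W]$ is monochromatic. Let $Y$ be the union of the sets $N_{\psi(u)}$ over $u\in V(H)$, so $|Y|\le r$. Call $S\subseteq Y$ \emph{exact} if every copy in $G[Y]$ of a member of $\F$ contains exactly one vertex of $S$.

\begin{claim}\label{clm:safe}
If $S$ is exact, then $u\mapsto\st_{\psi(u)}(S)$ is a safe labeling of $H$.
\end{claim}
\begin{claimproof}
Suppose the labeling activates an embedding $\varphi$ in $H$ of a block $B$ of $F\in\F$. For $v\in V(B)$ put $y_v=\psi(\varphi(v))$. Then $y_v\notin S$, and $\st_{y_v}(S)$ sends $v$ to $B$.

If $F\notin\F_H$, then $B\ne D_F$ because $B$ embeds in $H$. All pointers in use send the role of $B$ nearest to $D_F$ to a block other than $B$. So $F\in\F_H$.

Fix $v\in V(B)$ and write $P_i=P_{y_v,v,i}$. By exactness there is a unique role $s$ with $P_0(s)\in S$, and $s\notin F_{v,B}$ by (B2). Thus $P_0(F_{v,B})$ avoids $S$. For $i\ge1$, consider the map that agrees with $P_i$ on $F_{v,B}$ and with $P_0$ elsewhere. It is an embedding of $F$, by (B1) and because the images of $P_0$ and $P_i$ meet only in $y_v$. Its image contains $P_0(s)$, and by exactness no other vertex of $S$. Hence
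\[
P_{y_v,v,i}(F_{v,B})\cap S=\emptyset\qquad\text{for all } v\in V(B) \text{ and } 0\le i\le h.
\]

Now extend the map $v\mapsto y_v$ to all of $F$, one set $F_{v,B}$ at a time. At each step at most $h$ vertices have been used. So some $P_{y_v,v,i}$ avoids all of them except $y_v$, and we use it on $F_{v,B}$. By (B1) the result is an embedding of $F$ in $G[Y]$. It avoids $S$, contradicting exactness.
\end{claimproof}

Sample $S\sim D_Y$. Each copy of a member in $G[Y]$ has $h$ vertices. It contains at least one vertex of $S$, and at most $1+h\eta_0$ in expectation. So it contains two or more with probability at most $h\eta_0$. There are at most $r^h$ such vertex sets, so $S$ is exact with probability at least $1-\gamma/3$.

Label $H$ as in \cref{clm:safe} if $S$ is exact, and by $\bot$ everywhere otherwise. This is a distribution on safe labelings. By consistency of the local distributions, its marginal at $u$ is within $\gamma/3$ of $\pi_{\psi(u)}$. Since $\psi$ is monochromatic, any two marginals are within $\gamma$ of each other. Each gives $\bot$ probability at most $1/h+\eta_0+\gamma/3\le1/h+\gamma$. This contradicts $(\ast)$.
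\end{proof}

\begin{theorem}\label{thm:approx}
If $\rho(\F)<h$, there are $r\ge h$ and $\delta>0$ such that any solution of $\LP_r$ for \textsc{$\F$-Hitting} can be rounded, in deterministic polynomial time, to a hitting set of at most $h-\delta$ times its cost.
\end{theorem}
\begin{proof}
Take $r,\chi,\eta_0$ from \cref{lem:color} and put $\eta=\min\{\eta_0,1/(2\chi h^2)\}$. Let $V_0=\{u: x_u\ge1/h+\eta\}$ and $G'=G-V_0$. Since $(h-1)(1/h+\eta)\le1$, the graph $G'$ contains no member with fewer than $h$ vertices. Color $G'$ by \cref{lem:color}.

Let $V_1$ be the set of vertices that lie in a copy of a member in $G'$. Each $u\in V_1$ has $x_u\ge1-(h-1)(1/h+\eta)\ge1/h-h\eta$. Output $V_0$ together with all of $V_1$ except its heaviest color class. A surviving copy would be monochromatic, so this is a hitting set. Its weight is at most
\[
\frac{1}{1/h+\eta}\sum_{u\in V_0}w(u)x_u+\frac{1-1/\chi}{1/h-h\eta}\sum_{u\in V_1}w(u)x_u .
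\]
Both coefficients are constants smaller than $h$, the second because $h^2\eta<1/\chi$.
\end{proof}

For completeness, we also treat a single disconnected graph.

\begin{proposition}\label{prop:disconnected}
If $H$ is disconnected with $h$ vertices, then \textsc{$\{H\}$-Hitting} has a polynomial-time $(h-1)$-approximation.
\end{proposition}
\begin{proof}
Let $S$ be an optimal solution. If every component of $H$ had $h$ disjoint copies in $G-S$, we could embed $H$ there greedily. So there are a component $H'$ and a set $X\subseteq V(G)\setminus S$ with $|X|<h^2$ such that $G-S-X$ has no copy of $H'$.

Try all choices of $H'$ and $X$. For each, take as obstacles the copies of $H'$ in $G-X$, and the sets $C\setminus X$ for all copies $C$ of $H$ that meet $X$. These have size at most $h-1$, and any set hitting them hits all copies of $H$. For the right choice, $S$ hits them. Round the standard LP for each feasible choice and return the best result.
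\end{proof}

\subsection{Detecting essential vertices}

In this subsection all weights are $1$. Earlier analyses add the cost of replacing a vertex to the cost of a full optimal solution. We use the observation that fractional weight spent on the replacement is no longer available for the rest of the instance.

\begin{theorem}\label{thm:detect}
Consider a hitting set problem whose obstacles have size at most $d$, where $d\ge2$. Fix either the standard LP or $\LP_r$ with $r\ge d$. Suppose its integrality gap is at most $\alpha$, where $\alpha\ge d-1$, on all instances and their vertex-deleted subinstances. Then \textsc{$c$-Essential detection} is solvable in polynomial time for $c=d-(d-1)/\alpha$. In particular, it is always solvable for $c=d-1+1/d$.
\end{theorem}
\begin{proof}
For each vertex $v$, solve the relaxation with the extra constraint $x_v=0$. Report $v$ if this is infeasible or has value more than $k$. If $\opt\le k$, every reported vertex lies in all optimal solutions, which proves (G1).

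For (G2), suppose that $\opt=k$ and $v$ is not reported. Take a solution with $x_v=0$ and value at most $k$. Put $A=\{u:x_u\ge1/(d-1)\}$ and $a=\sum_{u\in A}x_u$. Then $v\notin A$, we have $|A|\le(d-1)a$, and $A$ meets every obstacle containing $v$.

The instance obtained by deleting $A\cup\{v\}$ has optimum at most $k$. It also has a fractional solution of value at most $k-a$, so its optimum is at most $\alpha(k-a)$. Adding $A$ to an optimal solution of it gives a solution of the original instance that avoids $v$. With $\theta=(d-1)/\alpha\in(0,1]$, its size is at most
\[
(d-1)a+(1-\theta)k+\theta\alpha(k-a)=(d-\theta)k .
\]
So $v$ is not $c$-essential. The last statement follows because the standard LP has gap at most $d$.
\end{proof}

\begin{corollary}\label{cor:detect}
\textsc{$c$-Essential detection} is solvable in polynomial time for \textsc{Vertex Cover} with $c=3/2$, and for \textsc{Cograph Deletion} with $c=13/4$. If $\rho(\F)<h$, it is solvable for \textsc{$\F$-Hitting} with some $c<h-1+1/h$.
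\end{corollary}
\begin{proof}
Use $d=2$ and $d=4$ for the first two problems. For the last, use \cref{thm:approx} and $\alpha=\max\{h-\delta,h-1\}$.
\end{proof}

The improvement really comes from the hierarchy. Let $H$ be the three-vertex path, for which \cref{prop:bridge,cor:detect} give some $c<7/3$. Consider the disjoint union of $K_{3t}$ and a star with center $v$ and $4t-2$ leaves. The optimum is $3t-1$, and a solution avoiding $v$ needs $7t-5$ vertices. Yet the standard LP with $x_v=0$ has a solution of value $3t-1$: give clique vertices $1/3$ and leaves $1/2$. So with the standard LP, the test fails for every $c<7/3$.

\section{Hardness results}
\label{sec:hardness}

A Unique Games instance consists of a bipartite graph with sides $U$ and $W$, regular on both sides, and a permutation $\kappa_{uw}$ of $[R]$ for each edge $uw$. An assignment $\ell\colon U\cup W\to[R]$ \emph{satisfies} $uw$ if $\kappa_{uw}(\ell(w))=\ell(u)$. We use the following equivalent form of the UGC.

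\begin{lemma}[Khot and Regev~\cite{KR}; see~\cite{BK} for this formulation]\label{lem:ugc}
Assume the UGC. For every $\zeta>0$ there is $R$ for which it is NP-hard to distinguish the following cases.
\begin{itemize}
\item Yes: some assignment satisfies all edges incident to a set $W'\subseteq W$ with $|W'|\ge(1-\zeta)|W|$.
\item No: every assignment satisfies at most a $\zeta$ fraction of the edges.
\end{itemize}
\end{lemma}

For $f\colon\Omega^R\to[0,1]$ and a product measure $\pi^R$, let $\Inf_i^{\le d}(f)$ be the degree-$d$ influence of coordinate $i$. It is convex in $f$ and at most $1$, and $\sum_i\Inf_i^{\le d}(f)\le d$. We need the following standard consequence of Mossel's bounds for correlated spaces.

\begin{lemma}[{\cite[Theorem~1.14 and Lemma~2.9]{Mossel}}]\label{lem:mossel}
Let $\mu$ be a distribution on $\Omega^t$ whose marginals all equal a distribution $\pi$ of full support. Suppose the support of $\mu$ is connected under changes of a single coordinate. For every $\delta>0$ there are $\tau,\Gamma>0$ and $d\in\mathbb N$ such that the following holds for all $R$. If $g\colon\Omega^R\to[0,1]$ has $\E g\ge\delta$ and $\Inf_i^{\le d}(g)\le\tau$ for all $i$, then
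\[
\E_{(a^1,\dots,a^t)\sim\mu^R}\ \prod_{j=1}^t g(a^j)\ge\Gamma .
\]
\end{lemma}

\begin{theorem}\label{thm:hard}
Assume the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For every $\eps>0$, unweighted \textsc{$\F$-Hitting} has no polynomial-time $(\rho(\F)-\eps)$-approximation.
\end{theorem}
\begin{proof}
Choose $H\in\F$ with $\lambda:=\lambda(H,\F)=1/\rho(\F)$, and fix a small rational $\delta\in(0,1)$. Sample a labeling of $H$ from an optimal balanced distribution with rational probabilities. Then change each label to $\bot$ independently with probability $\delta$. The resulting distribution $\mu$ is supported on safe labelings and is balanced. Its marginal $\pi$ has $\pi(\bot)\le\lambda+\delta$. We remove from $\Omega$ the states of probability zero.

The support of $\mu$ is connected, since labels can be changed to $\bot$ one at a time. Let $\tau,\Gamma,d$ come from \cref{lem:mossel} with $\delta/2$ in place of $\delta$. Put $\gamma=\delta\Gamma/4$, and take an instance from \cref{lem:ugc} with $\zeta<\min\{\delta,\delta\tau^2/(16d)\}$.

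\subparagraph*{Construction}
Let $q$ be a common denominator of the values of $\pi$, and let $M$ be an integer specified below. For each $w\in W$ and $a\in\Omega^R$, create a \emph{cloud} $(w,a)$ of $Mq^R\pi^R(a)\ge M$ vertices. There are $N=Mq^R|W|$ vertices in total. A \emph{random tuple} assigns a vertex to each role of $H$ as follows.
\begin{enumerate}
\item Pick $u\in U$ uniformly, and an independent uniform neighbor $w_v$ of $u$ for each $v\in V(H)$.
\item Sample $(a^v)_{v\in V(H)}$ from $\mu^R$.
\item For each $v$, independently pick a uniform vertex of the cloud $(w_v,a^v\circ\kappa_{uw_v})$.
\end{enumerate}
Here $(a\circ\kappa)_j=a_{\kappa(j)}$. Sample $m=\lceil16/\gamma\rceil N$ tuples independently.

A \emph{short cycle} is a cyclic sequence of $j\le h$ distinct samples, each with an entry role and a different exit role, such that the exit vertex of each is the entry vertex of the next. For $j=1$ this is a tuple with a repeated vertex. Once the clouds are fixed, the $2j$ vertices involved are chosen independently. So a given sequence with given roles is a short cycle with probability at most $M^{-j}$. The expected number of short cycles is therefore at most $h(mh^2/M)^h$.

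The ratio $m/M$ does not depend on $M$. We can thus choose a polynomially bounded $M$ for which this expectation is at most $\gamma m/40$. With probability at least $9/10$ there are at most $\gamma m/4$ short cycles. Discard one tuple from each. The graph $G$ is the union of copies of $H$, one planted on each remaining tuple.

\begin{claim}\label{clm:local}
Every embedding in $G$ of a block of a member of $\F$ uses edges of only one planted copy.
\end{claim}
\begin{claimproof}
Two remaining tuples share at most one vertex, so each edge belongs to one planted copy. This settles blocks that are bridges. In any other block, every two edges lie on a common cycle of length at most $h$.

Suppose such a cycle of $G$ uses several planted copies. Split it into maximal paths that each lie in one copy. In the incidence graph between the ends of these paths and their tuples, every node has degree at least two. So it contains a cycle with at most $h$ tuples. This is a short cycle, and none remains.
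\end{claimproof}

\begin{claim}\label{clm:yes}
In the Yes case, $G$ has a hitting set of size at most $(\lambda+2\delta)N$.
\end{claim}
\begin{claimproof}
Label the vertices of the cloud $(w,a)$ by $a_{\ell(w)}$ if $w\in W'$, and by $\bot$ otherwise. At most a $\zeta+\pi(\bot)\le\lambda+2\delta$ fraction receives $\bot$.

In a tuple generated from $u$, the vertex in role $v$ has label $a^v_{\ell(u)}$ or $\bot$. The labeling $v\mapsto a^v_{\ell(u)}$ is in the support of $\mu$. So every planted copy is safely labeled, and by \cref{clm:local} so is $G$. Now apply \cref{lem:sink}.
\end{claimproof}

\begin{claim}\label{clm:no}
In the No case, with probability at least $2/3$, every set of at least $\delta N$ vertices contains a planted copy of $H$.
\end{claim}
\begin{claimproof}
Fix a set $A$ with $|A|\ge\delta N$. Let $f_w(a)$ be the fraction of the cloud $(w,a)$ that lies in $A$. Put $g_u(a)=\E_w f_w(a\circ\kappa_{uw})$, where $w$ is a uniform neighbor of $u$. A random tuple lies inside $A$ with probability
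\[
\E_u\,\E_{\mu^R}\prod_{v\in V(H)}g_u(a^v).
\]
By regularity $\E_u\E g_u\ge\delta$, so at least a $\delta/2$ fraction of $U$ has $\E g_u\ge\delta/2$.

Suppose that at least a $\delta/4$ fraction of the vertices $u$ has a coordinate $i$ with $\Inf_i^{\le d}(g_u)>\tau$. Assign such a coordinate to each of them. By convexity, at least a $\tau/2$ fraction of the neighbors $w$ of such a vertex has $\Inf^{\le d}_{\kappa_{uw}^{-1}(i)}(f_w)\ge\tau/2$. Each $f_w$ has at most $2d/\tau$ coordinates with this much influence. Assign one of them to $w$ at random, if there is any. In expectation this satisfies at least a $\delta\tau^2/(16d)>\zeta$ fraction of the edges, which is impossible.

So \cref{lem:mossel} applies to at least a $\delta/4$ fraction of the functions $g_u$. A random tuple therefore lies inside $A$ with probability at least $\gamma$. By the Chernoff bound, more than $\gamma m/2$ samples lie inside $A$, except with probability $e^{-\gamma m/8}\le e^{-2N}$. Take a union bound over the at most $2^N$ sets $A$. With probability at least $2/3$ every such set contains more than $\gamma m/2$ samples, while at most $\gamma m/4$ samples are discarded.
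\end{claimproof}

The optimum is thus at most $(\lambda+2\delta)N$ in the Yes case. In the No case it exceeds $(1-\delta)N$ with probability at least $2/3$. The ratio of these bounds tends to $\rho(\F)$ as $\delta\to0$. So a $(\rho(\F)-\eps)$-approximation would place an NP-hard problem in BPP.
\end{proof}

\cref{thm:approx,thm:hard} together prove \cref{thm:main}.

The reduction also applies to induced subgraphs. There the trivial factor was known to be optimal when $H$ or its complement is $2$-connected~\cite[Theorem~5]{BEHKM}.

\begin{corollary}\label{cor:induced}
Let $H$ be connected with $h\ge2$ vertices, and suppose no block of $H$ is isomorphic to an induced subgraph of another block. Under the assumptions of \cref{thm:hard}, hitting all induced copies of $H$ has no polynomial-time $(h-\eps)$-approximation for any $\eps>0$.
\end{corollary}
\begin{proof}
Allow only induced embeddings in the definition of a safe labeling. \cref{lem:sink,prop:incomparable,clm:yes} hold with the same proofs. The planted copies in \cref{clm:no} are induced, because two tuples share at most one vertex.
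\end{proof}

An example is obtained by adding a universal vertex to the disjoint union of a triangle and a three-vertex path. Its blocks are $K_4$ and $K_4$ minus an edge, and neither the graph nor its complement is $2$-connected.

We finish by showing that the general threshold in \cref{thm:detect} cannot be lowered. We use the following result of Khot and Regev~\cite{KR}. Under the UGC, for every $d\ge2$ and small $\delta>0$, it is NP-hard to distinguish $n$-element instances of \textsc{$d$-Hitting Set} with optimum at most $(1/d+\delta)n$ from those with optimum at least $(1-\delta)n$.

\begin{theorem}\label{thm:detect-hard}
Assume the UGC. For $d\ge2$ and $1\le c<d-1+1/d$, \textsc{$c$-Essential detection} for \textsc{$d$-Hitting Set} is NP-hard.
\end{theorem}
\begin{proof}
The case $d=2$ is proved in~\cite{JV}, so let $d\ge3$. Choose a rational $\beta$ with $c-1<\beta<(d-1)^2/d$. Then choose $\delta>0$ so small that
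\[
(1-\delta)(1+\beta)>c
\qquad\text{and}\qquad
\frac1d+\delta+\beta\Bigl(\frac1{d-1}+\delta\Bigr)<1 .
\]
From one instance of an NP-hard problem, produce a gap instance $(P,\mathcal P)$ of \textsc{$d$-Hitting Set} and a gap instance $(Q,\mathcal Q)$ of \textsc{$(d-1)$-Hitting Set}. Either both optima are small or both are large. By taking disjoint copies, arrange that $|Q|=\beta n$, where $n=|P|$.

Form the instance on $P\cup Q$ whose obstacles are the sets in $\mathcal P$ and all sets $\{p\}\cup T$ with $p\in P$ and $T\in\mathcal Q$. Run the detection algorithm with $k=n$.

If both optima are small, the union of the two optimal solutions hits every obstacle and has fewer than $n$ elements. By (G1), the output has fewer than $n$ elements.

If both are large, a solution that omits an element of $P$ must hit both $\mathcal P$ and $\mathcal Q$. It then has at least $(1-\delta)(1+\beta)n>cn$ elements. Since $P$ is a solution, the optimum is $n$ and all elements of $P$ are $c$-essential. By (G2), the output has at least $n$ elements. So the size of the output distinguishes the two cases.
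\end{proof}

\section{Conclusion and discussion}
\label{sec:conclusion}

For hitting subgraphs, a finite linear program decides whether the trivial approximation factor can be improved. Under our hardness assumptions, whenever some polynomial-time algorithm improves it, a constant level of the Sherali--Adams hierarchy does too. The same relaxation then lowers the threshold for detecting essential vertices.

When $\rho(\F)<h$, we do not determine the optimal factor. We only place it between $\rho(\F)$ and $h-\delta$, and the $\delta$ from our proof is very small. Is $\rho(H)$ the optimal factor for the odd cases of \cref{prop:parity}?

We also do not classify the induced problems, which include \textsc{Cograph Deletion}. The proof of \cref{clm:safe} joins pieces of different copies, and edges between the pieces can prevent the result from being induced. \cref{cor:induced} shows that a classification cannot be phrased in terms of $2$-connectivity alone.

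Finally, our detection threshold is optimal for \textsc{Vertex Cover} and \textsc{$d$-Hitting Set}, but a specific family of graphs may allow a smaller one. Is there a computable quantity that plays the role of $\rho$ for detecting essential vertices?

\end{document}
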